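\documentclass[reqno]{amsart}

\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]

\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Scal}{\mathrm{Scal}}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Concentration of small $CMC$ surfaces]{Concentration of small $CMC$ surfaces through an integral identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We deduce from a single integral identity, without blow-up analysis, Laurain's theorem that small embedded spheres of constant mean curvature concentrate at critical points of the scalar curvature. The proof works for any topology and in any dimension.
\end{abstract}

\maketitle

\section*{Introduction}

Let $(N,g)$ be a smooth compact Riemannian manifold without boundary, of dimension $n+1\geq 2$. By an \emph{$H$-surface} we mean a smooth closed connected embedded hypersurface $\Sigma\subset N$ whose principal curvatures, for one choice of unit normal, have constant average $H>0$. We write $\delta(\Sigma)$ for its extrinsic diameter and $|\Sigma|$ for its area. This article is about the position of small $H$-surfaces in $N$ when $H$ is large.

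Ye \cite{Ye} obtained such surfaces by perturbing geodesic spheres around a nondegenerate critical point of the scalar curvature. He also showed that criticality is necessary for a regularly centred foliation to exist. Pacard and Xu \cite{PacardXu} extended the construction to degenerate situations, and Druet \cite{Druet} proved that isoperimetric domains of small volume gather at maximum points of the scalar curvature. It was asked in \cite{PacardXu} whether a point must be critical as soon as each of its neighbourhoods contains an $H$-surface. The difficulty is that a general $H$-surface may look like several spheres joined by thin necks. Laurain \cite{Laurain} overcame it for $n=2$, for spheres $\Sigma_H$ such that
\begin{equation}
\tag{H}\label{H}
\delta(\Sigma_H)=o(1)\quad\hbox{and}\quad |\Sigma_H|=O\left(\frac1{H^2}\right)\quad\hbox{as } H\to+\infty .
\end{equation}

\begin{thm}[Laurain]\label{thmain}
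Suppose that $N$ has dimension $3$, and consider a sequence $\Sigma_H$ of embedded spheres of constant mean curvature $H\to+\infty$ for which \eqref{H} holds. Then every subsequence has a further subsequence which converges uniformly to a critical point of the scalar curvature.
\end{thm}

Equivalently, given $\rho>0$, each $\Sigma_H$ with $H$ large lies in a ball of radius $\rho$ centred at a critical point. The only earlier proof we know is that of \cite{Laurain}. It decomposes a conformal parametrization into bubbles, corrects each bubble for the ambient curvature, classifies the solutions of the linearized system, and then estimates pointwise the remainder and the interactions between bubbles. We replace all these steps by the following inequality.

\begin{thm}\label{thest}
There are constants $\delta_0,C>0$, depending only on $(N,g)$, such that every $H$-surface $\Sigma$ with $\delta(\Sigma)\leq\delta_0$ satisfies
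$$\sup_\Sigma|\nabla\Scal|\leq C\,H^2\,\delta(\Sigma)^3 .$$
\end{thm}

The area bound in \eqref{H} forces $\delta(\Sigma_H)=O(1/H)$, so theorem \ref{thmain} follows, for every genus and with the rate $|\nabla\Scal|=O(1/H)$ on $\Sigma_H$. Ye's spheres show that this rate is optimal. The proof does not give the description of the bubbles obtained along the way in \cite{Laurain}, and it answers the question of \cite{PacardXu} only for diameters $o(H^{-2/3})$.

\medskip
Here is the idea. Let $u$ be the torsion function of the domain enclosed by $\Sigma$. For every vector field $X$, an exact identity expresses $\int u\,X(\Scal)$, up to a negligible term, as a pairing of two defects: the failure of $u$ to behave as on a Euclidean ball of radius $1/H$, and the failure of $X$ to be a Killing field. The same identity, with $X=\nabla u$, shows that the first defect is $O(\delta)$ on average, where $\delta=\delta(\Sigma)$. If $X$ is the translation along the axis of a system of Fermi coordinates, the second defect is $O(\delta^2)$. Since $|u|$ is on average at least of order $H^{-2}$, the theorem follows.

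The ingredients have a history. The torsion function was applied to $H$-surfaces by Reilly \cite{Reilly} and Ros \cite{Ros}. Ciraolo and Maggi \cite{CiraoloMaggi} used their argument in Euclidean space to bound the first defect in the presence of bubbling, and our claim 2 is a Riemannian version of these bounds, written with a form of Reilly's identity that appears in Magnanini--Poggesi \cite{MagnaniniPoggesi}. Testing the first variation against Killing fields gives the balancing formula of Korevaar, Kusner and Solomon \cite{KKS}. Approximate translations were used to detect $\nabla\Scal$ by Butscher and Mazzeo \cite{ButscherMazzeo} on glued chains of spheres, and by Lamm and Metzger \cite{LammMetzger} on small surfaces of Willmore type. The Bianchi identity enters as in Schoen's Pohozaev identity \cite{Schoen}, and the resulting formula \eqref{final} is related to the variational computations of Miao and Tam \cite{MiaoTam}. Our contribution is to combine these tools so that the shape of $\Sigma$ never has to be determined.

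\medskip
The identity is proved in section \ref{s1}. Section \ref{s2} recalls two standard bounds on small $H$-surfaces, section \ref{s3} estimates the torsion function, and section \ref{s4} proves both theorems. The vector field is constructed in appendix \ref{a1}. Throughout, $\Delta=\dv\nabla$, and $C$ and the constants implicit in $O(\cdot)$ depend only on $(N,g)$, except in \eqref{H} and its consequences.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{An identity for the domain enclosed by an $H$-surface}
\label{s1}

Let $\Omega\subset N$ be a domain with smooth nonempty boundary $\Sigma$ and outward unit normal $\nu$. For a smooth vector field $X$ on $\overline\Omega$, let $DX=\frac12\mathcal L_Xg$ be the symmetric part of $\nabla X$. Its trace is $\dv X$, and its trace over $T\Sigma$ is
$$\dv_\Sigma X=\dv X-\langle\nabla_\nu X,\nu\rangle .$$
Assume that $\dv_\Sigma\nu=nH$ for a constant $H\neq0$. The divergence theorem, on $\Sigma$ and then on $\Omega$, gives
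\begin{equation}\label{flux}
\int_\Sigma\dv_\Sigma X=nH\int_\Sigma\langle X,\nu\rangle=nH\int_\Omega\dv X .
\end{equation}
The \emph{torsion function} of $\Omega$ is the solution $u\in C^\infty(\overline\Omega)$ of
$$\Delta u=n+1\ \hbox{ in }\Omega,\qquad u=0\ \hbox{ on }\Sigma .$$
On $\Sigma$ we have $\nabla u=u_\nu\,\nu$, where $u_\nu$ is the normal derivative. We set
$$T=\nabla^2u-g\ \hbox{ in }\Omega,\qquad w=u_\nu-\frac1H\ \hbox{ on }\Sigma .$$
The tensor $T$ is trace free. Both $T$ and $w$ vanish for a Euclidean ball of radius $1/H$.

\begin{prop}\label{identity}
For every smooth vector field $X$ on $\overline\Omega$,
\begin{equation}\label{id}
\int_\Omega\langle T,DX\rangle+\int_\Sigma w\,\dv_\Sigma X=-\int_\Omega\Ric(X,\nabla u).
\end{equation}
\end{prop}

\begin{proof}[Proof of proposition \ref{identity}]
Let $V=\nabla_{\nabla u}X-(\dv X)\nabla u$. The Ricci identity $\nabla_i\nabla_jX^i-\nabla_j\nabla_iX^i=\Ric_{ij}X^i$ gives
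\begin{align*}
\dv V&=\langle\nabla^2u,DX\rangle-\Delta u\,\dv X+\Ric(X,\nabla u)\\
&=\langle T,DX\rangle-n\dv X+\Ric(X,\nabla u).
\end{align*}
On $\Sigma$ we have $\langle V,\nu\rangle=-u_\nu\dv_\Sigma X$. Hence
$$\int_\Omega\langle T,DX\rangle+\int_\Sigma u_\nu\dv_\Sigma X-n\int_\Omega\dv X=-\int_\Omega\Ric(X,\nabla u),$$
and $n\int_\Omega\dv X=\frac1H\int_\Sigma\dv_\Sigma X$ by \eqref{flux}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}
\label{s2}

In this section we compare the area of an $H$-surface with its diameter and with the volume it encloses. Fix $\delta_0\in(0,1]$ with $2\delta_0$ less than the injectivity radius of $N$. It will be decreased finitely many times, depending only on $(N,g)$. For $p\in N$, the function $f_p=\frac12d(p,\cdot)^2$ is smooth on $B(p,2\delta_0)$, where
\begin{equation}\label{hess}
|\nabla f_p|=d(p,\cdot)\quad\hbox{and}\quad|\nabla^2f_p-g|\leq C\,d(p,\cdot)^2 .
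\end{equation}

The first lemma is the usual consequence of the monotonicity formula; see \cite{Topping} for a more general Euclidean statement.

\begin{lemma}\label{diam}
Every $H$-surface with $H\geq1/\delta_0$ satisfies $\delta(\Sigma)\leq CH^{n-1}|\Sigma|$.
\end{lemma}

\begin{proof}[Proof of lemma \ref{diam}]
For $q\in\Sigma$ and $0<s\leq1/H$, put $a(s)=|\Sigma\cap B(q,s)|$. By \eqref{hess} and $s\leq1\leq H$, we have on $\Sigma\cap B(q,s)$
$$\Delta_\Sigma f_q\geq\dv_\Sigma\nabla f_q-nH|\nabla f_q|\geq n-CHs .$$
The divergence theorem and the coarea formula then give $(n-CHs)\,a(s)\leq s\,a'(s)$ for almost every $s$. As $a$ is positive and nondecreasing, we may integrate $a'/a$ from $s$ to $1/H$, and we obtain $H^na(1/H)\geq e^{-C}s^{-n}a(s)$. Letting $s\to0$ yields $a(1/H)\geq H^{-n}/C$.

Take $p\in\Sigma$ at distance $\delta(\Sigma)$ from another point of $\Sigma$. By connectedness, for each integer $0\leq j\leq H\delta(\Sigma)/2$ there is $q_j\in\Sigma$ with $d(p,q_j)=2j/H$. The balls $B(q_j,1/H)$ are disjoint and there are more than $H\delta(\Sigma)/2$ of them. Adding up the areas proves the lemma.
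\end{proof}

The second lemma is Minkowski's formula with an error term.

\begin{lemma}\label{mink}
Let $\Sigma$ be an $H$-surface of diameter $\delta\leq\delta_0$ and let $p\in\Sigma$. Then $\Sigma$ bounds a domain $\Omega\subset\overline B(p,\delta)$, whose outward normal satisfies $\dv_\Sigma\nu=nH$, and
\begin{equation}\label{area}
|\Sigma|=\big(1+O(\delta^2)\big)(n+1)H|\Omega|\leq CH|\Omega| .
\end{equation}
\end{lemma}

\begin{proof}[Proof of lemma \ref{mink}]
In the exponential chart at $p$, the Jordan--Brouwer theorem provides a bounded domain $\Omega$ with boundary $\Sigma$. It lies in the convex hull of $\Sigma$, hence in $\overline B(p,\delta)$. We have $\dv_\Sigma\nu=\pm nH$, and \eqref{flux} with $X=\nabla f_p$ reads, by \eqref{hess},
$$\big(1+O(\delta^2)\big)\,n|\Sigma|=\pm\big(1+O(\delta^2)\big)\,n(n+1)H|\Omega| .$$
For $\delta_0$ small the sign must be $+$, and \eqref{area} follows.
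\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Estimates on the torsion function}
\label{s3}

Let $\Sigma$, $\delta$, $p$ and $\Omega$ be as in lemma \ref{mink}, and let $u$, $T$ and $w$ be as in section \ref{s1}. We need upper bounds on $u$, $T$ and $w$, and a lower bound on $u$. We shall use that
\begin{equation}\label{green}
\int_\Sigma u_\nu=(n+1)|\Omega|\quad\hbox{and}\quad\int_\Omega|\nabla u|^2=-(n+1)\int_\Omega u .
\end{equation}

\medskip\noindent{\bf Claim 1:} {\it We have $-\delta^2\leq u\leq0$, and $\int_\Omega|\nabla u|^2\leq C\delta^2|\Omega|$.}

\begin{proof}[Proof of claim 1]
For $\delta_0$ small, \eqref{hess} gives $\Delta(2f_p)\geq n+1$ in $\Omega$. So $u$ and $2f_p-u$ are subharmonic. By the maximum principle, $u\leq0$ and $-u\leq 2f_p-u\leq\delta^2$. The gradient bound follows from \eqref{green}.
\end{proof}

\noindent{\bf Claim 2:} {\it We have $\int_\Omega|T|^2+nH\int_\Sigma w^2\leq C\delta^2|\Omega|$. Consequently,}
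\begin{equation}\label{L1}
\int_\Omega|T|+\int_\Sigma|w|\leq C\delta|\Omega| .
\end{equation}

\begin{proof}[Proof of claim 2]
Take $X=\nabla u$ in \eqref{id}. Then $DX=T+g$, so $\langle T,DX\rangle=|T|^2$. Moreover $\dv_\Sigma X=\dv_\Sigma(u_\nu\nu)=nHu_\nu=nHw+n$. Therefore
$$\int_\Omega|T|^2+nH\int_\Sigma w^2=-n\int_\Sigma w-\int_\Omega\Ric(\nabla u,\nabla u).$$
By \eqref{green} and \eqref{area}, $\int_\Sigma w=(n+1)|\Omega|-|\Sigma|/H=O(\delta^2|\Omega|)$. The last integral is also $O(\delta^2|\Omega|)$, by claim 1. Finally, \eqref{L1} follows from the Cauchy--Schwarz inequality and $|\Sigma|\leq CH|\Omega|$.
\end{proof}

\noindent{\bf Claim 3:} {\it We have $|\Omega|\leq CH^2\int_\Omega|u|$.}

\begin{proof}[Proof of claim 3]
By \eqref{green}, the Cauchy--Schwarz inequality and \eqref{area},
$$\int_\Sigma u_\nu^2\geq\frac{(n+1)^2|\Omega|^2}{|\Sigma|}\geq\frac{|\Omega|}{CH}.$$
Since $u\leq0$, we have $u_\nu\geq0$. So the $C^1$ vector field $|\nabla u|\nabla u$ has normal component $u_\nu^2$ on $\Sigma$, and its divergence is at most $C|\nabla^2u||\nabla u|$. Claim 2 gives $\int_\Omega|\nabla^2u|^2=\int_\Omega|T|^2+(n+1)|\Omega|\leq C|\Omega|$. Using \eqref{green} once more, we get
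$$\int_\Sigma u_\nu^2\leq C\int_\Omega|\nabla^2u||\nabla u|\leq C|\Omega|^{\frac12}\left(\int_\Omega|u|\right)^{\frac12}.$$
The two inequalities together prove the claim.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of theorems \ref{thmain} and \ref{thest}}
\label{s4}

\begin{proof}[Proof of theorem \ref{thest}]
We keep the notation of section \ref{s3}, in which $p$ is an arbitrary point of $\Sigma$. Choose a unit vector $e\in T_pN$ with $\langle e,\nabla\Scal(p)\rangle=|\nabla\Scal(p)|$, and let $X$ be the vector field given by lemma \ref{killing}. On $\overline\Omega\subset\overline B(p,\delta)$ it satisfies
\begin{equation}\label{X}
|DX|\leq C\delta^2\quad\hbox{and}\quad X(\Scal)=|\nabla\Scal(p)|+O(\delta).
\end{equation}
The contracted Bianchi identity $\dv\Ric=\frac12d\,\Scal$ gives
$$\dv\big(u\,\Ric(X,\cdot)\big)=\Ric(X,\nabla u)+\tfrac12u\,X(\Scal)+u\langle\Ric,DX\rangle .$$
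The left-hand side has integral zero over $\Omega$, because $u=0$ on $\Sigma$. Thus \eqref{id} becomes
\begin{equation}\label{final}
\frac12\int_\Omega u\,X(\Scal)=\int_\Omega\langle T-u\,\Ric,DX\rangle+\int_\Sigma w\,\dv_\Sigma X .
\end{equation}
Recall that $u\leq0$ and that $|\dv_\Sigma X|\leq C|DX|$. Inserting \eqref{X} in \eqref{final}, and then using \eqref{L1} and $|u|\leq\delta^2$, we obtain
$$|\nabla\Scal(p)|\int_\Omega|u|\leq C\delta\int_\Omega|u|+C\delta^2\left(\int_\Omega|T|+\int_\Omega|u|+\int_\Sigma|w|\right)\leq C\delta^3|\Omega| .$$
By claim 3, $|\nabla\Scal(p)|\leq CH^2\delta^3$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thmain}]
Lemma \ref{diam} with $n=2$ and \eqref{H} give $\delta(\Sigma_H)=O(1/H)$. For $H$ large, theorem \ref{thest} therefore applies, and
$$\sup_{\Sigma_H}|\nabla\Scal|=O\left(\frac1H\right).$$
Pick $p_H\in\Sigma_H$. As $N$ is compact, every subsequence has a further subsequence along which $p_H$ tends to some point $p_\infty$. Then $\nabla\Scal(p_\infty)=0$, and $\Sigma_H$ converges uniformly to $p_\infty$ because its diameter tends to $0$.
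\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\appendix

\section{An almost Killing field}
\label{a1}

A translation in normal coordinates centred at $p$ satisfies in general only $DX=O(d(p,\cdot))$, which would not suffice in section \ref{s4}. The classical properties of Fermi coordinates along a geodesic, which we recall in the proof, give one more order.

\begin{lemma}\label{killing}
If $\delta_0$ is small enough, then for every $p\in N$ and every unit vector $e\in T_pN$ there is a smooth vector field $X$ on $B(p,2\delta_0)$ such that
$$X(p)=e,\qquad|X|+|\nabla X|\leq C,\qquad|DX|\leq C\,d(p,\cdot)^2 .$$
\end{lemma}

\begin{proof}[Proof of lemma \ref{killing}]
Let $e_0=\gamma',e_1,\dots,e_n$ be a parallel orthonormal frame along the geodesic $\gamma(t)=\exp_p(te)$, and set
$$F(t,y)=\exp_{\gamma(t)}\Big(\sum_{i=1}^ny^ie_i(t)\Big).$$
The differential of $F$ at the origin is an isometry, and $F$ depends smoothly on the initial frame, which ranges over a compact bundle. So, for $\delta_0$ small, $(t,y)$ are coordinates on $B(p,2\delta_0)$ in which $|(t,y)|\leq C\,d(p,\cdot)$, and in which the matrix $(g_{ab})_{0\leq a,b\leq n}$ and its inverse are bounded in $C^3$, uniformly in $p$ and $e$. We take $X=\partial_0=\partial/\partial t$. The first two properties are then clear.

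On the axis $\{y=0\}$ the fields $\partial_a=e_a$ are parallel, so $\nabla_{\partial_0}\partial_a=0$ there. The curves $s\mapsto F(t,sy)$ are geodesics for every $y$, so $\nabla_{\partial_i}\partial_j=0$ on the axis for $1\leq i,j\leq n$. Hence all Christoffel symbols, and with them all first derivatives $\partial_cg_{ab}$, vanish on the whole axis. Differentiating in $t$, we find that $\partial_c\partial_0g_{ab}$ vanishes there too. The components of $2DX=\mathcal L_Xg$ are the functions $\partial_0g_{ab}$. They vanish at the origin together with their first derivatives, and Taylor's formula gives the last property.
\end{proof}

\end{document}
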